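\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pj}{\mathsf E}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\hot}{h_{\mathrm{OT}}}
\newcommand{\Opt}{\Pi_{\mathrm{opt}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\title[Metastability and annealing for projected Langevin dynamics]{Metastability and Simulated Annealing for Projected Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

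\begin{document}

\begin{abstract}
Projected Langevin dynamics samples the solution of entropic optimal transport. On tori it is known to converge exponentially fast, at a non-explicit rate. For general costs on closed manifolds, we show that the best rate of entropy contraction is $\exp(-(h_*+o(1))/\e)$ as the regularization $\e$ tends to zero, where $h_*$ is a critical depth attached to the Kantorovich problem. With logarithmic cooling above a second critical depth, the dynamics solves the unregularized transport problem from every initial law. We also prove lower bounds on the relaxation time, which match the upper bounds when the first Betti number vanishes. For the squared distance, whatever the marginal densities, both depths are zero on round spheres and positive on flat tori.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X,\Y$ be closed connected Riemannian manifolds of positive dimension, and $\Z=\X\times\Y$. Fix a cost $c:\Z\to\mathbb R$ and probability measures $\mu=e^{-U}dx$ and $\nu=e^{-V}dy$. The Kantorovich problem is to minimize $\int c\,dP$ over the set $\Pi=\Pi(\mu,\nu)$ of couplings. We write $\Opt$ for its set of solutions. Entropic optimal transport (EOT) replaces the objective by
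\[
J_\e(P):=\int c\,dP+\e H(P\mid\mu\otimes\nu),
\]
which has a unique minimizer $\pi_\e$ in $\Pi$. Conforti, Lacker and Pal \cite{CLP} proposed to sample $\pi_\e$ with the projected Langevin dynamics
\begin{equation}\label{PLD}\tag{PLD}
\left\{
\begin{aligned}
dX_t&=\bigl(\E[\nabla_xc(X_t,Y_t)\mid X_t]-\nabla_xc(X_t,Y_t)-\e\nabla U(X_t)\bigr)dt+\sqrt{2\e}\,dB^1_t,\\
dY_t&=\bigl(\E[\nabla_yc(X_t,Y_t)\mid Y_t]-\nabla_yc(X_t,Y_t)-\e\nabla V(Y_t)\bigr)dt+\sqrt{2\e}\,dB^2_t.
\end{aligned}
\right.
\end{equation}
On a manifold, this means the diffusion whose generator is $\e\Delta$ plus the displayed drift. Let $P_t$ be the law of $(X_t,Y_t)$.

Feng, Sauldubois and Zhang \cite{FSZ} proved on tori that $H(P_t\mid\pi_\e)$ decays exponentially from every initial law. Their rate comes from a compactness argument at fixed $\e$. However, EOT approximates optimal transport only for small $\e$, and at $\e=0$ every coupling induced by a bijection is stationary \cite{CLP}. This raises two questions. How slow is \eqref{PLD} as $\e\to0$? Can it solve the Kantorovich problem itself? We answer both under the following standing assumption.

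\begin{assumption}\label{ass}
The functions $U,V,c$ are Lipschitz. For all $x,y$, the functions $c(\cdot,y)$ and $c(x,\cdot)$ are superdifferentiable at every point.
\end{assumption}

This covers all $C^1$ costs, hence the setting of \cite{FSZ}, as well as the squared geodesic distance. A \emph{gap function} of $c$ is a nonnegative function $c(x,y)-\phi(x)-\psi(y)$, with $\phi,\psi$ continuous, that vanishes on the support of some coupling. One exists by Kantorovich duality, and it is unique by Lemma~\ref{lem:rigid} below. We denote it by $G$ and set $\Gamma:=\{G=0\}$. A coupling is optimal if and only if it is supported in $\Gamma$.

Call a vector field on $\Z$ \emph{split} if it has the form $\zeta(x,y)=(\xi(x),\eta(y))$. The obstructions to fast convergence are local versions of the gap function.

\begin{definition}
Let $h>0$. An \emph{$h$-trap} is a Lipschitz function $g:\Z\to[0,h]$ that vanishes on the support of some $P\in\Pi$ and satisfies
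\[
\nabla g=\nabla c-\zeta\qquad\text{a.e. on }\{g<h\}
\]
for a measurable split field $\zeta$, called the field of $g$. With $\sup\emptyset=0$, the \emph{critical depths} are
\begin{align*}
h_*&:=\sup\{h:\text{ some $h$-trap has a zero set different from }\Gamma\},\\
\hot&:=\sup\{h:\text{ some $h$-trap vanishes on the support of a non-optimal coupling}\}.
\end{align*}
\end{definition}

Both depths are finite, and $\hot\le h_*$. Let $r(\e)$ be the largest $r$ such that
\[
H(P_t\mid\pi_\e)\le e^{-rt}H(P_0\mid\pi_\e)\qquad\text{for all }P_0\in\Pi,\ t\ge0.
\]
Let $\rho(\e)$ be the best constant in the projected log-Sobolev inequality $\rho H(P\mid\pi_\e)\le\e\,\mathcal I(P\mid\pi_\e)$, $P\in\Pi$. Here $\mathcal I$ is the projected Fisher information, recalled in Section~\ref{sec:diss}.

\begin{theorem}[Arrhenius law]\label{thm:rate}
We have
\[
\lim_{\e\to0}\e\log r(\e)=\lim_{\e\to0}\e\log\rho(\e)=-h_*.
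\]
Moreover, there is $C<\infty$ such that for each $h>h_*$, all sufficiently small $\e$, and every initial law on $\Z$,
\begin{equation}\label{eq:rate}
H(P_t\mid\pi_\e)\le C\e^{-2}\exp\bigl(-te^{-h/\e}\bigr),\qquad t\ge C/\e.
\end{equation}
\end{theorem}

\begin{theorem}[Convergence to optimal transport]\label{thm:anneal}
Let $h>\hot$.
\begin{enumerate}[label=(\roman*)]
\item Replace $\e$ in \eqref{PLD} by a nonincreasing $C^1$ function $\e(t)\in(0,1]$ with $\e(t)\to0$ and $\int_0^\infty e^{-h/\e(t)}dt=\infty$. Then $W_2(P_t,\Opt)\to0$ for every initial law. In particular, this holds for $\e(t)=K/\log(t+t_0)$ whenever $K>\hot$.
\item For constant $\e$, $\ \lim_{\e\to0}\,\sup_{P_0}\,\sup_{t\ge e^{h/\e}}W_2(P_t,\Opt)=0$.
\end{enumerate}
\end{theorem}

The next theorem shows that exponentially long times are needed. Let $b_1$ denote the first Betti number. Set $\vartheta=1$ if $b_1(\Z)=0$, and $\vartheta=1/2$ otherwise.

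\begin{theorem}[Metastability]\label{thm:meta}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $0<s<\vartheta\hot$, there are initial laws $P_0^\e\in\Pi$ for which $\inf_{t\le e^{s/\e}}W_2(P_t,\Opt)$ stays bounded away from zero as $\e\to0$.
\item If $0<s<\vartheta h_*$, there are initial laws $P_0^\e\in\Pi$ for which $\inf_{t\le e^{s/\e}}H(P_t\mid\pi_\e)\ge e^{-o(1)/\e}$.
\end{enumerate}
\end{theorem}

Thus, when $b_1(\Z)=0$, the exponent $\hot$ in Theorem~\ref{thm:anneal}(ii) is optimal for every cost and all marginals. Even for the squared distance, the depths depend strongly on the underlying space. Write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

\begin{theorem}[Spheres and tori]\label{thm:geom}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\X=\Y$ be a round sphere of dimension at least two, or a product of such spheres, and $c=\frac12\mathrm{dist}^2$. Then $h_*=\hot=0$ for all $\mu,\nu$.
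\item If $b_1(\Y)>0$ and $\Gamma$ is the graph of a continuous map $\X\to\Y$, then $\hot>0$. This applies to $\X=\Y=\mathbb T^d$ and $c=\frac12\mathrm{dist}^2$, for all $\mu,\nu$.
\item For $c=\frac12\mathrm{dist}^2$ and uniform marginals on $\mathbb T^d$, we have $h_*=\hot=1/8$. If $0<K<1/8$ and $t_0$ is large, annealing with $\e(t)=K/\log(t+t_0)$ fails to converge to $\Opt$ from some initial coupling.
\end{enumerate}
\end{theorem}

Two points remain open. We do not know whether the factor $\vartheta=1/2$ can be improved in general. Also, we prove sharpness of the cooling constant in Theorem~\ref{thm:anneal}(i) only in example (iii).

The main idea is the following. The drift of \eqref{PLD} does not change when a split field is added to $\nabla c$. Hence, inside $\{g<h\}$, the dynamics cannot distinguish $c$ from a trap $g$, and the EOT solution for the cost $g$ is almost stationary. Conversely, we show that the curl of the conditional mean force is controlled by the dissipation. A law with dissipation at most $e^{-h/\e}$ is therefore close to a Gibbs measure for a possibly multivalued potential, and such laws concentrate on the zero sets of $h$-traps. Multivalued potentials are what make tori slow.

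\subsection{Related literature}

The closest works are \cite{CLP,FSZ}. In Euclidean space, \cite{CLP} gives explicit rates for the quadratic cost and asymptotically strongly log-concave marginals, provided that $\e$ exceeds a threshold. The threshold vanishes in the Gaussian case. The rate below the threshold and the limit $\e\to0$ are posed there as open problems. We treat the small-$\e$ regime on compact spaces, without convexity. The noiseless dynamics is studied in \cite{SEG}, and annealing of Sinkhorn's algorithm for discrete marginals in \cite{Chizat,LB}.

For ordinary Langevin dynamics, the critical depth and its role in annealing are classical \cite{CHS,Hajek,HKS}, and the use of free energy in this context goes back to \cite{Miclo}. Our chaining argument descends from the path method of Holley, Kusuoka and Stroock \cite{HKS}. Their critical depth for the potential $G$ is
\begin{equation}\label{eq:hG}
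h_G:=\inf\{h>0:\ \text{for all }z,\text{ the component of $z$ in }\{G<G(z)+h\}\text{ contains }\Gamma\}.
\end{equation}
It governs the ordinary Langevin sampler for $\pi_\e$, which needs the Schr\"odinger potentials as input. We prove that $h_*=\max(h_G,\hot)$. Small-noise asymptotics for linear diffusions driven by closed one-forms are studied in \cite{BK}. Theorem~\ref{thm:geom}(i) rests on the cross-curvature theorem of Kim and McCann \cite{KM}, and on a local-to-global principle familiar from the regularity theory of optimal maps \cite{Loeper}.

\subsection{Organization of the paper}

Section~\ref{sec:wp} treats well-posedness and dissipation. Section~\ref{sec:traps} studies traps and computes the critical depths in examples. Section~\ref{sec:static} describes laws of small dissipation and proves the projected log-Sobolev inequality. Section~\ref{sec:dyn} contains the proofs of the dynamical statements.

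\subsection{Notation}

Let $n=\dim\Z$ and $\e\le1$. Measures are identified with their densities, and vector fields with one-forms. We write $H$ for relative entropy, $W_2$ for the Wasserstein distance, and $\Ent_Q(f)=\int f\log(f/\!\int f\,dQ)\,dQ$. Constants $C$ do not depend on $\e$, on time, or on the initial law.

A function $\phi\oplus\psi:(x,y)\mapsto\phi(x)+\psi(y)$ is called \emph{additive}. A \emph{harmonic field} is a split field with harmonic components. These fields form a space of dimension $b_1(\Z)$, on which we use the supremum norm $|\theta|$. No nonzero harmonic field is a gradient. For a field $F=(F_\X,F_\Y)$, put
\[
\Pj_PF:=\bigl(\E^P[F_\X\mid X],\ \E^P[F_\Y\mid Y]\bigr).
\]
This is the orthogonal projection onto split fields in $L^2(P)$. The drift of \eqref{PLD} is $\mathsf b[P]=\Pj_P\nabla c-\nabla c-\e\nabla(U\oplus V)$.

Gap functions are defined for any Lipschitz cost $g$ as they were for $c$. Their potentials satisfy $\phi(x)=\min_y(g(x,y)-\psi(y))$ and symmetrically, so they inherit the Lipschitz constant of $g$. The EOT minimizer for the cost $g$ has the form
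\begin{equation}\label{eq:gibbs}
\pi^g_\e=e^{(\Phi^g_\e-g)/\e}\mu\otimes\nu,\qquad\nabla\Phi^g_\e=\Pj_{\pi^g_\e}\nabla g,
\end{equation}
where $\Phi^g_\e$ is additive, and is bounded and Lipschitz uniformly in $\e$. Every uniform limit point of $g-\Phi_\e^g$ as $\e\to0$ is a gap function of $g$; see \cite{Nutz,NW}.

\section{Well-posedness and dissipation}\label{sec:wp}

\subsection{Existence, uniqueness and regularity}

We use standard facts about the linear equation
\begin{equation}\label{eq:FP}
\partial_tq=\e\Delta q-\dv(qb),\qquad b\text{ measurable},\quad|b|\le C;
\end{equation}
see \cite{Aronson} and \cite[Chapter III]{LSU}. From any initial law there is a unique solution. For $t>0$ it is positive and continuous, and it belongs to $L^2_{\rm loc}((0,\infty);H^1)$. Entropies can therefore be differentiated by the chain rule.

For constant $\e$, dilating space and time by $1/\e$ gives an equation with unit diffusion and bounded drift. The local boundedness and H\"older estimates for that equation give $\beta\in(0,1)$ with
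\begin{equation}\label{eq:holder}
\|q_t\|_{C^\beta}\le C\e^{-n-1},\qquad t\ge1.
\end{equation}
If $\e\log q_0$ is $C$-Lipschitz, then $q_0\le C\e^{-n}$, the bound \eqref{eq:holder} holds for all $t\ge0$, and the regularity above extends to $t=0$. Finally, for two solutions $Q,Q'$ with drifts $b,b'$, Girsanov's theorem gives
\begin{equation}\label{eq:girsanov}
H(Q_t\mid Q'_t)\le H(Q_0\mid Q'_0)+\frac1{4\e}\int_0^t\!\!\int|b-b'|^2\,dQ_s\,ds.
\end{equation}

\begin{proposition}
For every initial law and every positive $C^1$ schedule $\e(t)$, \eqref{PLD} has a weak solution, which is unique in law.
\end{proposition}

\begin{proof}
We use an identity from \cite[Section 2.3]{FSZ}. For nonnegative $p,p'\in L^1$, let $\xi,\xi'$ be the conditional means of $\nabla_xc$ given $x$, set to zero where the marginal vanishes. Then
\[
p_\X(\xi-\xi')=\int(\nabla_xc-\xi')(p-p')\,dy.
\]
The same holds in $y$, so $p\mapsto p_+\mathsf b[p_+]$ is Lipschitz on $L^1$. Since $\|e^{t\Delta}\dv\|_{L^1\to L^1}\le Ct^{-1/2}$, Picard iteration in Duhamel's formula gives a unique global solution of $\partial_tp=\e\Delta p-\dv(p_+\mathsf b[p_+])$. It solves \eqref{eq:FP} with the bounded drift $1_{p>0}\mathsf b[p_+]$, so it is a curve of probability densities. Once this curve is known, \eqref{PLD} is a diffusion with a given bounded drift, and Girsanov's theorem applies.
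\end{proof}

\subsection{Free energy dissipation}\label{sec:diss}

For $P$ with density $p$ and marginal densities $p_\X,p_\Y$, define
\begin{gather*}
\m(P):=\|\log(p_\X/\mu)\|_\infty+\|\log(p_\Y/\nu)\|_\infty,\qquad k:=\frac p{p_\X p_\Y},\\
v:=\e\nabla\log k+\nabla c-\Pj_P\nabla c,\qquad D_\e(P):=\int|v|^2\,dP,
\end{gather*}
with $D_\e(P)=\infty$ unless $\sqrt p\in H^1$. Since $\Pj_P\nabla\log k=0$, the field $v$ is orthogonal to split fields in $L^2(P)$. For the same reason, the projected Fisher information
\[
\mathcal I(P\mid\pi_\e):=\int\bigl|(\mathrm{Id}-\Pj_P)\nabla\log(p/\pi_\e)\bigr|^2\,dP
\]
equals $\e^{-2}D_\e(P)$.

If $\m(P)\le1$, then $\|\sqrt k\|_{H^1}^2\le C\e^{-2}(1+D_\e(P))$. Jensen's inequality gives $\int\log k\,dP\le a^{-1}\log\int k^a\,dP$. Taking $a>0$ small and using the Sobolev embedding, we obtain
\begin{equation}\label{eq:apriori}
H(P\mid\mu\otimes\nu)\le C\log\frac{2+D_\e(P)}\e\qquad\text{if }\m(P)\le1.
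\end{equation}

\begin{lemma}\label{lem:diss}
Let $\e(t)$ be nonincreasing and $S(t)=\int_0^t\e$. There are constants $S_0\ge1$ and $\lambda>0$ such that, when $S(t)\ge S_0$,
\begin{equation}\label{eq:diss}
\m(P_t)\le Ce^{-\lambda S(t)}\le1,\qquad
\frac d{dt}J_{\e(t)}(P_t)\le-D_{\e(t)}(P_t)+C\e(t)e^{-\lambda S(t)}.
\end{equation}
For constant $\e$, the second bound also holds for $\frac d{dt}\e H(P_t\mid\pi_\e)$.

If $P_0\in\Pi$, then $P_t\in\Pi$ for all $t$. In this case, for constant $\e$, any Lipschitz $g$ and any bounded split $\zeta$,
\begin{equation}\label{eq:dissg}
\e\frac d{dt}H(P_t\mid\pi_\e^g)=-\int(v-w)\cdot v\,dP_t,\qquad w:=\nabla c-\nabla g-\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=(\nabla\log(p_\X/\mu),\nabla\log(p_\Y/\nu))$. The Fokker--Planck equation reads $\partial_tp=\dv(p(v+\e\sigma))$. Integrating in $y$ shows, as in \cite{CLP,FSZ}, that $p_\X/\mu$ evolves by the semigroup of $\Delta-\nabla U\cdot\nabla$, run to time $S(t)$. This semigroup is symmetric on $L^2(\mu)$, has a bounded kernel at positive times, and has a spectral gap. The same is true on $\Y$. Hence $\Pi$ is preserved, and $\m(P_t)+\|\sigma\|_{L^2(P_t)}\le Ce^{-\lambda S(t)}$ for $S(t)\ge S_0$.

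The gradient of $c+\e\log(p/\mu\nu)$ is $v+\e\sigma+\Pj_P\nabla c$. By orthogonality,
\[
\frac d{dt}J_\e(P_t)=-D_\e(P_t)-\e\int(\e\sigma+\Pj_{P_t}\nabla c)\cdot\sigma\,dP_t+\e'H(P_t\mid\mu\otimes\nu),
\]
which gives \eqref{eq:diss}. For $\e H(P_t\mid\pi_\e)$, the only change is that the bounded split field $\nabla\Phi_\e^c$ is subtracted from $\Pj_{P_t}\nabla c$. On $\Pi$ we have $\sigma=0$, and $\e\nabla\log(p/\pi_\e^g)$ differs from $v-w$ by a split field. This proves \eqref{eq:dissg}.
\end{proof}

\section{Traps and critical depths}\label{sec:traps}

\subsection{Rigidity and perturbation of traps}

The support of any $P\in\Pi$ projects onto both $\X$ and $\Y$. The following lemma localizes the usual proof that Kantorovich potentials are unique.

\begin{lemma}\label{lem:rigid}
Let $P\in\Pi$, and let $g\ge0$ be Lipschitz and vanish on $\supp P$. Suppose that $\nabla g=\nabla c-\zeta$ a.e.\ near $\supp P$, with $\zeta=(\xi,\eta)$ split. Then $\zeta=\nabla\Phi+\theta$, with $\Phi$ additive and Lipschitz and $\theta$ harmonic. Moreover, for a.e.\ $x$,
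\[
\xi(x)=\nabla_xc(x,y)\qquad\text{whenever }(x,y)\in\supp P,
\]
and symmetrically for $\eta$. In particular, $\zeta$ is determined by $P$.
\end{lemma}

\begin{proof}
Cover $\supp P$ by finitely many products of balls $B_i\times B_i'$ on which $\nabla(c-g)=\zeta$. On each of them $c-g=\phi_i\oplus\psi_i$, with $\phi_i,\psi_i$ Lipschitz. The $B_i$ cover $\X$ and $\xi=\nabla\phi_i$ a.e.\ on $B_i$, so $\xi$ is bounded and closed. The same holds for $\eta$, and the Hodge decomposition gives the first claim.

Let $(x,y)\in\supp P\cap(B_i\times B_i')$, with $\phi_i$ differentiable at $x$. The function $\phi_i+\psi_i(y)$ touches $c(\cdot,y)$ from below at $x$. Being also superdifferentiable, $c(\cdot,y)$ is differentiable at $x$, with gradient $\nabla\phi_i(x)$.
\end{proof}

It follows that $c$ has only one gap function. Likewise, a trap $g$ is the only gap function of the cost $g$. Indeed, a coupling supported in $\{g=0\}$ is optimal for $g$. Any gap function $g-\Phi$ therefore vanishes on its support, and Lemma~\ref{lem:rigid} forces $\nabla\Phi=0$. By \eqref{eq:gibbs}, uniformly on $\Z$,
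\begin{equation}\label{eq:LD}
\pi_\e=e^{-(G+o(1))/\e},\qquad\pi_\e^g=e^{-(g+o(1))/\e}\quad\text{for each trap }g.
\end{equation}

If $g$ is an $h$-trap and $0<h'<h$, then $g\wedge h'$ is an $h'$-trap with the same zero set. Traps can also be tilted.

\begin{lemma}\label{lem:tilt}
Let $g$ be an $h$-trap with field $\zeta$, and let $0<h'<h$. Let $\chi$ be Lipschitz on $\Z$, with $\nabla\chi$ equal to a split field $\zeta'$ a.e.\ on $\{g<h\}$. Let $g_\kappa=g+\kappa\chi-\Phi_\kappa$ be a gap function of $g+\kappa\chi$. For small $\kappa>0$, the function $g_\kappa\wedge h'$ is an $h'$-trap with field $\zeta-\kappa\zeta'+\nabla\Phi_\kappa$.
\end{lemma}

\begin{proof}
The $g_\kappa$ are uniformly bounded and uniformly Lipschitz. Since $\Pi$ is weakly compact, each of their limit points as $\kappa\to0$ is a gap function of $g$. So $g_\kappa\to g$ uniformly, and $\{g_\kappa<h'\}\subset\{g<h\}$ for small $\kappa$.
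\end{proof}

\begin{proposition}\label{prop:depth}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $O\supset\Gamma$ be a union of components of $\{G<h\}$. If a nonzero harmonic field $\theta$ has a primitive on $O$, then $h\le\hot$.
\item We have $h_*=\max(h_G,\hot)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Below, $0<h''<h'<h$ are arbitrary.

(a) Let $g=G\wedge h'$ on $O$ and $g=h'$ elsewhere. This is an $h'$-trap with field $\nabla(c-G)$. Let $\chi$ be a smooth function that agrees with the primitive of $\theta$ on the compact set $O\cap\{G\le h'\}$. Lemma~\ref{lem:tilt} gives an $h''$-trap whose field is not a gradient. By Lemma~\ref{lem:rigid}, a trap that vanishes on the support of an optimal coupling has field $\nabla(c-G)$. Hence $h''\le\hot$.

(b) We first show $h_*\ge h_G$. Let $0<h<h_G$. For some $z$, the component $O$ of $z$ in $\{G<G(z)+h\}$ does not contain $\Gamma$.

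If $O\cap\Gamma=\emptyset$, set $g=(G-\min_OG)\wedge h$ on $O$ and $g=G\wedge h$ elsewhere. Both expressions equal $h$ on $\partial O$. So $g$ is an $h$-trap, and its zero set strictly contains $\Gamma$.

Otherwise, $1_O$ is locally constant on $\{G<h\}$ and is not constant on $\Gamma$. Apply Lemma~\ref{lem:tilt} to $G\wedge h'$, with a Lipschitz $\chi$ equal to $1_O$ on $\{G\le h'\}$. If the resulting $h''$-trap had zero set $\Gamma$, Lemma~\ref{lem:rigid} would give $\nabla\Phi_\kappa=0$, and $\chi$ would be constant on $\Gamma$. In both cases $h_*\ge h''$.

Conversely, let $h>\max(h_G,\hot)$, and let $g$ be an $h$-trap vanishing on $\supp P$. Then $P$ is optimal, so $G-g$ is locally constant on $\{g<h\}$ by Lemma~\ref{lem:rigid}. Fix $z_0\in\supp P\subset\Gamma$. If $g(z)=0$, follow a path from $z$ to $z_0$ inside $\{G<G(z)+h\}$. The identity $g=G-G(z)$ propagates along this path, because its right side stays below $h$. At $z_0$ it gives $G(z)=0$. If instead $G(z)=0$, the identity $g=G$ propagates from $z_0$ to $z$ inside $\{G<h\}$. Thus $\{g=0\}=\Gamma$, which proves the formula for $h_*$.

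Finally, Lemma~\ref{lem:rigid} bounds the Lipschitz constants of all traps in terms of that of $c$. For large $h$, an $h$-trap therefore satisfies $g<h$ everywhere, and so is a gap function of $c$. Hence $h_*<\infty$.
\end{proof}

\subsection{Spheres and tori}

We use an elementary fact: a continuous function on a convex set is convex if, near each point, it is touched from below at that point by a convex function. To see this, restrict to a segment and subtract the chord. If the maximum were positive, a convex function touching from below at the last maximizer would have a local maximum there without being locally constant.

\begin{proof}[Proof of Theorem~\ref{thm:geom}, except for the annealing statement]
(i) Fix $y_0$, and let $\mathcal K\subset T_{y_0}\X$ be the closed injectivity domain. It is a product of balls, and $\exp_{y_0}$ maps it onto $\X$. By \cite[Theorem 1.2, Corollary 2.11 and Remark 3.4]{KM}, for every $y$ the function
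\begin{equation}\label{eq:KM}
q\mapsto c(\exp_{y_0}q,y_0)-c(\exp_{y_0}q,y)\quad\text{is convex on }\mathcal K.
\end{equation}
Let $g$ be a trap. Since $b_1(\Z)=0$, its field is a gradient $\nabla(\phi\oplus\psi)$. If $g(x,y)=0$, then $x$ is a local minimizer of $c(\cdot,y)-\phi$, and every $x$ admits such a $y$. Hence $(c(\cdot,y_0)-\phi)\circ\exp_{y_0}$ is locally touched from below, at each point, by a function \eqref{eq:KM} plus a constant. It is therefore convex. Consequently the local minimizers of $c(\cdot,y_0)-\phi$ are global, and they form a connected set $\Gamma_{y_0}$.

It follows that $c(x,y)-\phi(x)-\min(c(\cdot,y)-\phi)$ vanishes on $\{g=0\}$. So this function is $G$. We conclude that $\{g=0\}\subset\Gamma$ and that $\Gamma_{y_0}$ is the section of $\Gamma$ at $y_0$. The zeros of $g(\cdot,y_0)$ form a nonempty closed subset of $\Gamma_{y_0}$. This subset is also relatively open, since $g(\cdot,y_0)-G(\cdot,y_0)$ is constant near each of its points. By connectedness, $\{g=0\}=\Gamma$.

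(ii) Let $\Gamma$ be the graph of $T$. Choose a nonzero harmonic form $\theta_\Y$, and let $\theta_\X$ be the harmonic representative of $-T^*[\theta_\Y]$. Then $(\theta_\X,\theta_\Y)$ has zero periods on $\Gamma$. A neighborhood of $\Gamma$ deformation retracts onto $\Gamma$, and it contains $\{G<h\}$ for small $h$. Proposition~\ref{prop:depth}(a) gives $\hot\ge h$.

On $\mathbb T^d$, the Kantorovich potential $\phi$ for the squared distance and positive H\"older densities is $C^1$ \cite{Cordero}. As in Lemma~\ref{lem:rigid}, $(x,y)\in\Gamma$ then implies $y=x-\nabla\phi(x)$.

(iii) Here $G=c$. Write $[z]\in(-\frac12,\frac12]$ for the representative of $z\in\mathbb T$. On $\{G<1/8\}$, the function $[x_1-y_1]$ is a primitive of $(e_1,-e_1)$. Hence $\hot\ge1/8$.

Let $g$ be an $h$-trap with $h>1/8$, vanishing on $\supp P$. Write $\xi=\nabla\phi+a$, with $\phi$ periodic and $a\in\mathbb R^d$. If $g(x,y)=0$, then $x$ is a local minimizer of $x'\mapsto\frac12|x'-\hat y|^2-\phi(x')-a\cdot x'$, where $\hat y$ is a lift of $y$ nearest to $x$. So $\frac12|x|^2-\phi$ is convex on $\mathbb R^d$. Its tangent inequality gives, a.e.,
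\[
\phi(x)-\phi(x-\nabla\phi(x))\ge\tfrac12|\nabla\phi(x)|^2.
\]
By Lemma~\ref{lem:rigid}, $P$ is induced by $x\mapsto x-\xi(x)$, so $x\mapsto x-\nabla\phi(x)$ preserves volume. Integrating the last display gives $\nabla\phi=0$. Thus $P$ is the shift $y=x-a$, with $|a|_\infty<1/2$ and $\zeta=(a,-a)$.

Suppose $a\ne0$, say $a_1>0$. Start on $\supp P$ and increase $x_1$ by one period. The integral of $\nabla c-\zeta$ rises to $\frac12(\frac12-a_1)^2<h$ and then falls to $-a_1$. Since it stays below $h$, it equals $g$ all along the path, contradicting $g\ge0$. So $a=0$. The zeros of $g$ then include the diagonal and are local minimizers of $c$, whence $\{g=0\}=\Gamma$. This proves $h_*\le1/8$.
\end{proof}

\section{Low-temperature estimates}\label{sec:static}

\subsection{Laws of small dissipation}

In \cite{CLP}, the derivative of the conditional mean force is bounded in terms of the projected Fisher information. For its antisymmetric part there is an exact cancellation.

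\begin{lemma}\label{lem:hodge}
If $\m(P)\le1$ and $D_\e(P)<\infty$, then $\Pj_P\nabla c=\nabla\Phi+\theta+\omega$, where $\Phi$ is additive, $\theta$ is harmonic, $\omega$ is split, and
\[
\|\Phi\|_{C^{1/2}}+|\theta|\le C,\qquad\int|\omega|^2\,dP\le C\e^{-2}D_\e(P).
\]
\end{lemma}

\begin{proof}
Let $q=p/p_\X\in W^{1,1}(\Z)$ and $\xi=\int q\,d_xc\,dy$. Approximating $c$ by smooth functions with bounded gradients shows that $d\xi=\int d_xq\wedge d_xc\,dy$ in distributions. Since $\e\,d_xq=q(v_\X-d_xc+\xi)$,
\[
\e\,d\xi=\int q\,v_\X\wedge d_xc\,dy-\int q\,d_xc\wedge d_xc\,dy+\xi\wedge\xi=\int q\,v_\X\wedge d_xc\,dy.
\]
Hence $\|d\xi\|_{L^2}^2\le C\e^{-2}D_\e(P)$. Take the Hodge decomposition $\xi=d\phi+\theta_\X+\omega_\X$, with $\int\phi=0$. The coexact part satisfies $\|\omega_\X\|_{L^2}\le C\|d\xi\|_{L^2}$. Since $\xi$ is bounded, so is $\theta_\X$. The equation $\Delta\phi=\dv\xi$ bounds $\phi$ in $W^{1,a}$ for every finite $a$, and therefore in $C^{1/2}$. The same argument applies on $\Y$.
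\end{proof}

For the rest of this subsection, fix $h>0$ and sequences satisfying
\begin{equation}\label{eq:seq}
\e_j\to0,\qquad\m(P_j)\to0,\qquad D_j:=D_{\e_j}(P_j)\le e^{-h/\e_j},\qquad P_j\to P\text{ weakly}.
\end{equation}
Then $P\in\Pi$. We write $\e$ for $\e_j$. Take $\Phi_j,\theta_j,\omega_j$ from Lemma~\ref{lem:hodge} and set $W_j=c-\Phi_j$. Adjust the additive constant in $\Phi_j$ so that
\[
Q_j:=e^{-W_j/\e}(P_j)_\X\otimes(P_j)_\Y
\]
is a probability measure. Along a subsequence, $\theta_j\to\theta$ and $W_j\to W$ uniformly, with $\min W=0$. Since $\Pj_{P_j}\nabla c$ is bounded and $\omega_j\to0$ in $L^2$, the limit $W$ is Lipschitz. The function $f_j=(dP_j/dQ_j)^{1/2}$ satisfies $2\e\nabla f_j=f_j(v_j+\theta_j+\omega_j)$. Therefore
\begin{equation}\label{eq:twisted}
\int|2\e\nabla f_j-f_j\theta_j|^2\,dQ_j\le C\e^{-2}D_j.
\end{equation}

For a piecewise smooth path $\gamma:[0,1]\to\Z$, define its height by
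\[
E_\gamma(t):=W(\gamma_t)-\int_{\gamma|_{[0,t]}}\theta.
\]
Given $\delta\in(0,h/4)$, fix $R>0$ below the injectivity radius with $(\mathrm{Lip}(W)+|\theta|)R\le\delta$. On the ball $B_t=B(\gamma_t,R)$, let $\Theta_t$ be the primitive of $\theta_j$ whose value at $\gamma_t$ is $\int_{\gamma|_{[0,t]}}\theta_j$. Put $F_t=f_je^{-\Theta_t/2\e}$, and let $a_t$ be the volume average of $F_t$ over $B_t$. Note that $a_0$ depends on $\gamma$ only through $\gamma_0$.

\begin{lemma}\label{lem:chain}
For fixed $\gamma$ and $\delta$, and all large $j$,
\begin{equation}\label{eq:chain}
|a_1-a_0|+\|F_1-a_1\|_{L^2(B_1)}\le e^{(\max E_\gamma+2\delta)/2\e}\sqrt{D_j}.
\end{equation}
Moreover $a_1\le e^{(E_\gamma(1)+2\delta)/2\e}$. If $\gamma_0\in\supp P$, then $a_0\ge e^{(E_\gamma(0)-2\delta)/2\e}$.
\end{lemma}

\begin{proof}
On $B_t$ we have $|W_j-\Theta_t-E_\gamma(t)|\le\delta+o(1)$. By \eqref{eq:twisted} and the Poincar\'e inequality on $B_t$,
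\[
\|F_t-a_t\|_{L^2(B_t)}^2\le C\int_{B_t}|\nabla F_t|^2\,dz\le C\e^{-4}e^{(E_\gamma(t)+\delta+o(1))/\e}D_j.
\]
Choose a partition $(t_i)$ of $[0,1]$, independent of $j$, with $\gamma([t_i,t_{i+1}])\subset B(\gamma_{t_i},R/2)$. Then $F_{t_i}=F_{t_{i+1}}$ on $B(\gamma_{t_{i+1}},R/2)$. So the last display, at $t_i$ and $t_{i+1}$, bounds $|a_{t_{i+1}}-a_{t_i}|$. Summing gives \eqref{eq:chain}.

Next, $\|F_t\|_{L^2(B_t)}^2$ is comparable to $\int_{B_t}e^{(W_j-\Theta_t)/\e}dP_j$. This gives the bound on $a_1$. If $\gamma_0\in\supp P$, then $\liminf P_j(B_0)>0$, so $\|F_0\|_{L^2(B_0)}\ge e^{(E_\gamma(0)-\delta-o(1))/2\e}$. The norm of $F_0-a_0$ is exponentially smaller, because $D_j\le e^{-h/\e}$. The bound on $a_0$ follows.
\end{proof}

\begin{proposition}\label{prop:compact}
Under \eqref{eq:seq}, there is an $h$-trap with field $\nabla c-\nabla W+\theta$ that vanishes on $\supp P$. In particular, $P\in\Opt$ if $h>\hot$.
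\end{proposition}

\begin{proof}
Put $A_\gamma(t)=E_\gamma(t)-E_\gamma(0)$. Call $\gamma$ admissible if $\gamma_0\in\supp P$ and $\max A_\gamma<h$. For such a path, take $4\delta<h-\max A_\gamma$. Lemma~\ref{lem:chain} gives $a_1\ge a_0/2$ for large $j$, and then $A_\gamma(1)\ge-4\delta$. Since $\delta$ is arbitrary, $A_\gamma(1)\ge0$.

Two admissible paths $\gamma,\gamma'$ with the same endpoint have $A_\gamma(1)=A_{\gamma'}(1)$. Indeed, if $A_\gamma(1)<A_{\gamma'}(1)$, then $\gamma$ followed by the reversal of $\gamma'$ is admissible and has a negative final value.

Let $\Omega$ be the open set of endpoints of admissible paths. Define $g(\gamma_1)=A_\gamma(1)$ on $\Omega$, and $g=h$ elsewhere. Then $g=0$ on $\supp P$. On $\Omega$ we have $0\le g<h$, and $g$ is locally a primitive of the bounded field $\nabla W-\theta$. Along a geodesic that leaves $\Omega$, the function $g$ tends to $h$ at the first exit point, since otherwise an admissible path would reach that point. Hence $g$ is Lipschitz on $\Z$.
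\end{proof}

\subsection{A projected log-Sobolev inequality with the sharp exponent}

\begin{proposition}\label{prop:plsi}
Let $h>h_*$. For all small $\e$ and every $P$ with $\m(P)\le1$,
\[
H(P\mid\pi_\e)\le e^{h/\e}\bigl(D_\e(P)+\m(P)\bigr).
\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails along sequences $\e_j\to0$ and $P_j$. Fix $h_*<h_1<h_2<h$ and $\delta>0$ with $h_1+5\delta<h_2$.

\smallskip\noindent\emph{Step 1. The limit.}
We have $H(P_j\mid\pi_\e)\le H(P_j\mid\mu\otimes\nu)+C/\e$. With \eqref{eq:apriori}, the failure of the inequality gives $D_j+\m(P_j)\le C\e^{-1}e^{-h/\e}$. So a subsequence satisfies \eqref{eq:seq} with $h_2$ in place of $h$, and we use the notation introduced there. By Proposition~\ref{prop:compact}, $P$ is optimal. Lemma~\ref{lem:rigid} then gives $\nabla W-\theta=\nabla G$. Therefore $\theta=0$, $W=G$ and $E_\gamma(t)=G(\gamma_t)$. Fix $z_0\in\supp P\subset\Gamma$.

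\smallskip\noindent\emph{Step 2. The harmonic part.}
Since $h_1>h_G$, the component $O$ of $z_0$ in $\{G<h_1\}$ contains $\Gamma$. By Proposition~\ref{prop:depth}(a), each nonzero harmonic field has a nonzero period in $O$. The space of harmonic fields is finite-dimensional. Hence there are finitely many loops $\gamma$ in $O$, based at $z_0$, such that $|\theta'|\le C\sum_\gamma|\int_\gamma\theta'|$ for all harmonic $\theta'$.

For such a loop, $a_1=a_0\exp(-\frac1{2\e}\int_\gamma\theta_j)$. Lemma~\ref{lem:chain} gives
\[
\Bigl|1-\exp\Bigl(-\frac1{2\e}\int_\gamma\theta_j\Bigr)\Bigr|\le e^{(h_1+4\delta)/2\e}\sqrt{D_j}\longrightarrow0.
\]
Consequently,
\begin{equation}\label{eq:theta}
\e^{-2}|\theta_j|^2\le Ce^{(h_1+4\delta)/\e}D_j\longrightarrow0.
\end{equation}

\smallskip\noindent\emph{Step 3. The variance.}
Cover $\Z$ by finitely many balls $B=B(z,R)$. By \eqref{eq:hG}, each center $z$ is reached from $z_0$ by a path in $\{G<G(z)+h_1\}$. On $B$, the density of $Q_j$ is at most $e^{-(G(z)-2\delta)/\e}$. So \eqref{eq:chain} gives
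\[
\int_B(F_1-a_0)^2\,dQ_j\le Ce^{(h_1+4\delta)/\e}D_j.
\]
Since $|\Theta_1|\le C|\theta_j|=o(\e)$, we also have $|F_1-f_j|\le C\e^{-1}|\theta_j|f_j$ on $B$. Sum over the balls, and use \eqref{eq:twisted}, \eqref{eq:theta} and $\int f_j^2\,dQ_j=1$. This yields
\begin{equation}\label{eq:var}
\int\bigl((f_j-a_0)^2+|\nabla f_j|^2\bigr)\,dQ_j\le Ce^{(h_1+4\delta)/\e}D_j.
\end{equation}

\smallskip\noindent\emph{Step 4. The entropy.}
Apply the log-Sobolev inequality of the volume measure to $u\sqrt{\pi_\e}$. Since $|\log\pi_\e|+|\nabla\log\pi_\e|\le C/\e$, we get
\[
\Ent_{\pi_\e}(u^2)\le C\e^{-2}\int(u^2+|\nabla u|^2)\,d\pi_\e.
\]
Rothaus' lemma states that $\Ent((u+a)^2)\le\Ent(u^2)+2\int u^2$ for every constant $a$. The Holley--Stroock comparison states that $\Ent_Q\le\|dQ/d\pi\|_\infty\Ent_\pi$. Both are in \cite[Section 5.1]{BGL}. By Step 1 and \eqref{eq:LD}, $dQ_j/d\pi_\e=e^{o(1)/\e}$ uniformly. Taking $u=f_j-a_0$ and using \eqref{eq:var}, we obtain
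\[
H(P_j\mid Q_j)=\Ent_{Q_j}(f_j^2)\le e^{h_2/\e}D_j.
\]
Finally, $\ell=\log(dQ_j/d\pi_\e)$ is additive, $|\ell|\le C/\e$, and $\int\ell\,d\pi_\e\le0$. Hence
\[
H(P_j\mid\pi_\e)\le H(P_j\mid Q_j)+\int\ell\,d(P_j-\pi_\e)\le e^{h_2/\e}D_j+C\e^{-1}\m(P_j).
\]
This contradicts the choice of $P_j$.
\end{proof}

\section{Convergence and metastability}\label{sec:dyn}

\subsection{Proof of the Arrhenius law}

Start the dynamics from $P_0=\pi_\e^g$. Young's inequality in \eqref{eq:dissg} gives
\begin{equation}\label{eq:leak}
2\e H(P_t\mid\pi_\e^g)+\int_0^tD_\e(P_s)\,ds\le\int_0^t\!\!\int|w|^2\,dP_s\,ds.
\end{equation}
If $g$ is an $h$-trap and $\zeta$ is its field, then $w$ is bounded and vanishes a.e.\ on $\{g<h\}$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Step 1. Lower bounds on the rates.}
Let $h>h_*$. Proposition~\ref{prop:plsi} gives $\rho(\e)\ge e^{-h/\e}$ for small $\e$. On $\Pi$, \eqref{eq:dissg} with $g=c$ and $\zeta=0$ reads $\e\frac d{dt}H(P_t\mid\pi_\e)=-D_\e(P_t)$. Also $\limsup_{t\downarrow0}H(P_t\mid\pi_\e)\le H(P_0\mid\pi_\e)$, by \eqref{eq:girsanov} with $Q'_t\equiv\pi_\e$. So $r(\e)\ge\rho(\e)$.

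For a general initial law and $t\ge S_0/\e$, Lemma~\ref{lem:diss} and Proposition~\ref{prop:plsi} give
\[
\frac d{dt}H(P_t\mid\pi_\e)\le-e^{-h/\e}H(P_t\mid\pi_\e)+C\e^{-1}e^{-\lambda\e t}.
\]
At time $S_0/\e$ the entropy is at most $C/\e$, by \eqref{eq:holder}. Since $e^{-h/\e}\le\lambda\e/2$ for small $\e$, Gronwall's lemma proves \eqref{eq:rate}.

\smallskip\noindent\emph{Step 2. Upper bounds on the rates.}
Starting from $\pi_\e^g$, we have
\[
(1-e^{-r(\e)t})\,\e H(\pi_\e^g\mid\pi_\e)\le\int_0^tD_\e(P_s)\,ds.
\]
Use \eqref{eq:leak}, divide by $t$ and let $t\to0$. This gives
\begin{equation}\label{eq:test}
\e\,r(\e)H(\pi_\e^g\mid\pi_\e)\le\int|w|^2\,d\pi_\e^g.
\end{equation}
If $0<h<h_*$, take an $h$-trap $g$ with $\{g=0\}\ne\Gamma$. By \eqref{eq:LD}, the right side of \eqref{eq:test} is at most $e^{-(h-o(1))/\e}$. There is a point at which exactly one of $g$ and $G$ vanishes. Comparing the masses of a small ball around it gives
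\begin{equation}\label{eq:separate}
\|\pi_\e^g-\pi_\e\|_{L^1}\ge e^{-o(1)/\e}.
\end{equation}
Pinsker's inequality now yields $r(\e)\le e^{-(h-o(1))/\e}$.

To cover the case $h_*=0$, fix two distinct couplings with positive Lipschitz densities. For each $\e$, one of them, say $P$, satisfies $H(P\mid\pi_\e)\ge1/C$. It equals $\pi_\e^g$ for $g=-\e\log(dP/d\mu\otimes\nu)$. So \eqref{eq:test} with $\zeta=0$ gives $r(\e)\le C/\e$.
\end{proof}

\subsection{Simulated annealing}

\begin{proof}[Proof of Theorem~\ref{thm:anneal}]
(i) Since $e^{-h/\e}\le\e/h$, we have $S(t)\to\infty$. By \eqref{eq:diss}, the function
\[
L(t):=J_{\e(t)}(P_t)+C\lambda^{-1}e^{-\lambda S(t)}
\]
eventually satisfies $L'\le-D_{\e(t)}(P_t)$. It is bounded below, so $D_{\e(t)}(P_t)$ is integrable at infinity. As $e^{-h/\e(t)}$ is not, there are times $t_j\to\infty$ with $D_{\e(t_j)}(P_{t_j})\le e^{-h/\e(t_j)}$.

By Proposition~\ref{prop:compact}, a subsequence of $P_{t_j}$ converges to an optimal coupling. By \eqref{eq:apriori}, $\e(t_j)H(P_{t_j}\mid\mu\otimes\nu)\to0$. So the eventually monotone function $L$ tends to the optimal transport cost. Every limit point of $P_t$ lies in $\Pi$, and $\int c\,dP_t\le L(t)$. Hence every limit point is optimal, and compactness of $\Z$ gives the claim.

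(ii) Take arbitrary sequences $\e_j\to0$, initial laws, and times $t_j'\ge T_j:=e^{h/\e_j}$. By \eqref{eq:holder}, $L(S_0/\e_j)\le C$. So some $t_j\in[T_j/2,T_j]$ has $D_{\e_j}(P_{t_j})\le C/T_j$. Apply Proposition~\ref{prop:compact} with a depth in $(\hot,h)$. As in (i), $L(t_j)$ tends to the optimal cost. Since $\int c\,dP_{t_j'}\le L(t_j)$ and $\m(P_{t_j'})\to0$, all limit points of $P_{t_j'}$ are optimal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:geom}(iii)]
Fix $h\in(K,1/8)$. Choose $b\in(0,1)$ close to $1$, and then small $\delta,\alpha>0$, so that $z_1:=4\alpha/(1-b)$ satisfies $b(\frac12-\delta)^2-z_1^2>2h$. Let $X_0$ be uniform and $Y_0=X_0-\alpha e_1$. By uniqueness, $P_t$ is invariant under simultaneous translations of $x$ and $y$. Hence $N_t=[X_t^1-Y_t^1]$ is a diffusion on $\mathbb T$ with generator
\[
\mathcal L_t=2\e\partial_z^2-2(z-a_t)\partial_z,\qquad a_t=\E N_t,\quad|z|<\tfrac12.
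\]
Consider a time interval $[0,\tau]$ on which $|a_t|\le2\alpha$, and let $\Lambda=e^{bz^2/2\e(t)}$. For large $t_0$,
\[
(\partial_t+\mathcal L_t)\Lambda\le\Bigl(3-\frac{2b}\e\bigl((1-b)z^2-a_tz\bigr)\Bigr)\Lambda\le-\Lambda+C\e^{-1}e^{z_1^2/2\e}.
\]
This holds in distributions on $\mathbb T$, because the kink of $\Lambda$ at $\frac12$ is concave. The last term is nondecreasing in $t$, so $\E\Lambda(t,N_t)\le C\e^{-1}e^{z_1^2/2\e}$. By Markov's inequality,
\[
m_t:=\mathbb P(|N_t|>\tfrac12-\delta)\le e^{-h/\e(t)}=(t+t_0)^{-h/K}.
\]
Let $\chi$ be smooth and periodic, with $\chi(z)=z$ for $|z|\le\frac12-\delta$. Since $\E[N_t-a_t]=0$, we have $|\frac d{dt}\E\chi(N_t)|\le Cm_t$. Also $|\E\chi(N_t)-a_t|\le Cm_t$. Thus $|a_t-\alpha|\le Ct_0^{1-h/K}\le\alpha/2$ on $[0,\tau]$, provided $t_0$ is large. By continuity this holds for all $t$. So $\int c\,dP_t\ge\alpha^2/8$, whereas the optimal cost is zero.
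\end{proof}

\subsection{Lifetime of a trap}

Fix an $h$-trap $g$ with field $\zeta$. Write $\tilde\pi=\pi_\e^g$ and $\Omega=\{g<h\}$. Mass that escapes from $\Omega$ changes the drift everywhere, through the conditional expectations. The next lemma controls this feedback over arbitrarily long times, although the perturbation may be far larger than the spectral gap of $\tilde\pi$. It plays the role of the entrywise perturbation bounds for finite Markov chains \cite{OC}. The exponential time average in its proof is a device from the mimicking theory of Krylov and Gy\"ongy \cite{Gyongy}.

\begin{lemma}\label{lem:occupation}
Let $\kappa>0$ and $0<h'<h''<h$. The following holds for all small $\e$. If $Q_t$ solves \eqref{eq:FP} with $Q_0=\tilde\pi$ and drift $\e\nabla\log\tilde\pi+u_t$, where $|u_t|\le e^{-\kappa/\e}$, then
\[
\int_0^TQ_t(g\ge h'')\,dt\le\e Te^{-h'/\e}\qquad\text{for all }T>0.
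\]
\end{lemma}

\begin{proof}
\emph{Step 1. An estimate on level sets.}
Let $\bar q=T^{-1}\int_0^\infty e^{-t/T}q_t\,dt$, $f=\bar q/\tilde\pi$ and $\ell=\e\log(f\vee1)$. By \eqref{eq:holder} and the energy estimate, $f\le e^{C/\e}$ and $f\in H^1$. Averaging the equation gives
\[
T^{-1}(f-1)\tilde\pi=\dv(\e\tilde\pi\nabla f-\bar u f\tilde\pi),\qquad|\bar u|\le e^{-\kappa/\e}.
\]
For a bounded open interval $I\subset(0,\infty)$, test this against $\Psi(f)$, where $\Psi(a)=\int_1^{a\vee1}s^{-2}1_I(\e\log s)\,ds$. The left side is nonnegative, so
\[
\int_{\{\ell\in I\}}|\nabla\ell|^2\,d\tilde\pi\le e^{-\kappa/\e}\int_{\{\ell\in I\}}|\nabla\ell|\,d\tilde\pi.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:slab}
\int_{\{\ell\in I\}}|\nabla\ell|^2\,d\tilde\pi\le e^{-2\kappa/\e}\,\tilde\pi(\ell\in I).
\end{equation}

\smallskip\noindent\emph{Step 2. An interval of negligible mass.}
Put $\delta=(h''-h')/2$. Cover $\Z$ by $N$ small balls, independent of $\e$, on each of which $\e\log\tilde\pi$ oscillates by at most $\kappa$. If $F\in H^1$ vanishes on at least half the volume of each ball, the Poincar\'e inequality on the balls gives
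\begin{equation}\label{eq:median}
\int F^2\,d\tilde\pi\le Ce^{\kappa/\e}\int|\nabla F|^2\,d\tilde\pi.
\end{equation}
Choose a median of $\ell$ on each ball, with respect to volume. Some open interval $I_0\subset(0,\delta)$ of length $\delta/(N+1)$ contains none of these medians.

Let $I'\Subset I\subset I_0$ be open intervals. Let $F$ be a piecewise linear function of $\ell$, equal to $1$ on $I'$ and to $0$ outside $I$. Then \eqref{eq:median} applies to $F$. With \eqref{eq:slab}, it gives
\[
\tilde\pi(\ell\in I')\le C\,\mathrm{dist}(I',\partial I)^{-2}e^{-\kappa/\e}\,\tilde\pi(\ell\in I).
\]
Let $(a,b)$ be the middle third of $I_0$. Iterating over $i$ equally spaced nested intervals gives $\tilde\pi(a<\ell<b)\le C_ie^{-i\kappa/\e}$ for every fixed $i$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Now let $F$ be $0$ for $\ell\le a$, $1$ for $\ell\ge b$, and linear in $\ell$ in between. Since $\int f\,d\tilde\pi=1$ and $a\ge\delta/(3N+3)$, we have $\tilde\pi(F\ne0)\le e^{-a/\e}\le1/2$. The Poincar\'e constant of $\tilde\pi$ is at most $e^{C/\e}$. By \eqref{eq:slab} and Step 2,
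\[
\tilde\pi(\ell\ge\delta)\le\int F^2\,d\tilde\pi\le2\operatorname{Var}_{\tilde\pi}(F)\le C_ie^{(C-i\kappa)/\e}.
\]
Take $i$ large and use \eqref{eq:LD}. Then
\[
\int_{\{g\ge h''\}}\bar q\,dz\le e^{\delta/\e}\tilde\pi(g\ge h'')+e^{C/\e}\tilde\pi(\ell\ge\delta)\le e^{-(h'+\delta-o(1))/\e},
\]
uniformly in $T$ and $u$. Since $\int_0^Tq_t\,dt\le eT\bar q$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:life}
Let $0<s<\vartheta h$, and start \eqref{PLD} from $\tilde\pi$. There is $\kappa>0$ such that, for small $\e$,
\[
H(P_t\mid\tilde\pi)\le e^{-\kappa/\e}\qquad\text{for all }t\le e^{s/\e}.
\]
\end{proposition}

\begin{proof}
Choose $s/\vartheta<h'<h''<h$, and set
\[
\kappa=(\vartheta h'-s)/4,\qquad T=e^{s/\e},\qquad m=Te^{-h'/\e}.
\]
Let $[0,\tau]$ be the largest subinterval of $[0,T]$ starting at $0$ on which the claimed bound holds. The entropy is continuous in time, so it suffices to improve the bound strictly on $[0,\tau]$.

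\smallskip\noindent\emph{Step 1. Comparison with a linear equation.}
With $w=\nabla c-\nabla g-\zeta$, formula \eqref{eq:gibbs} gives
\[
\mathsf b[P_t]=\e\nabla\log\tilde\pi+u_t-w,\qquad u_t:=\Pj_{P_t}(\nabla g+w)-\Pj_{\tilde\pi}\nabla g.
\]
Both laws have marginals $\mu,\nu$, and $w=0$ on $\Omega$. Hence
\[
|u_t|\le C\|p_t-\tilde\pi\|_\infty+C\sup_{\Omega^c}\tilde\pi.
\]
On $[0,\tau]$, the difference $p_t-\tilde\pi$ is exponentially small in $L^1$ by Pinsker's inequality. It is bounded in $C^\beta$ by a power of $1/\e$, by \eqref{eq:holder}. Interpolation gives $|u_t|\le e^{-\kappa'/\e}$ on $[0,\tau]$, for some $\kappa'>0$ independent of $\e$.

Redefine $u_t=0$ for $t>\tau$, and let $Q_t$ be as in Lemma~\ref{lem:occupation}. That lemma and \eqref{eq:girsanov} give
\begin{equation}\label{eq:compare}
\int_0^TQ_t(g\ge h'')\,dt\le\e m,\qquad H(Q_t\mid P_t)\le Cm\quad(t\le\tau).
\end{equation}

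\smallskip\noindent\emph{Step 2. Little mass moves between components.}
Let $\chi$ be bounded and measurable, and locally constant on $\Omega$. We claim that
\begin{equation}\label{eq:mass}
\Bigl|\int\chi\,d(Q_t-\tilde\pi)\Bigr|\le Cm,\qquad t\le T.
\end{equation}
Take a smooth cutoff $0\le\alpha\le1$, supported in $\Omega$ and equal to $1$ on $\{g\le h''\}$. The functions $\chi_\pm=\alpha\chi\pm(1-\alpha)\|\chi\|_\infty$ are smooth, and $\chi_-\le\chi\le\chi_+$. On $\{g<h''\}$ they equal $\chi$ and their derivatives vanish. So the equation for $Q_t$ and \eqref{eq:compare} give \eqref{eq:mass} for $\chi_\pm$. Since $\int(\chi_+-\chi_-)\,d\tilde\pi\le Cm$ by \eqref{eq:LD}, the claim follows.

\smallskip\noindent\emph{Step 3. The case $\vartheta=1$.}
Here $\zeta=\nabla\Phi$ with $\Phi$ additive, and $\chi=c-g-\Phi$ is locally constant on $\Omega$. By \eqref{eq:gibbs} and the equality of marginals,
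\[
\e H(P_t\mid\tilde\pi)=J_\e(P_t)-J_\e(\tilde\pi)-\int\chi\,d(P_t-\tilde\pi).
\]
The free energy $J_\e$ is nonincreasing along the flow in $\Pi$. By \eqref{eq:mass}, \eqref{eq:compare} and Pinsker's inequality, $\e H(P_t\mid\tilde\pi)\le C\sqrt m=Ce^{-2\kappa/\e}$ on $[0,\tau]$.

\smallskip\noindent\emph{Step 4. The case $\vartheta=1/2$.}
Use \eqref{eq:mass} with $\chi=1_{\Omega^c}$, together with $\|\sqrt{p_t}-\sqrt{q_t}\|_{L^2}^2\le H(Q_t\mid P_t)$. On $[0,\tau]$ this gives
\[
P_t(\Omega^c)\le2Q_t(\Omega^c)+2H(Q_t\mid P_t)\le Cm.
\]
Now \eqref{eq:leak} yields $\e H(P_t\mid\tilde\pi)\le CTm=Ce^{-8\kappa/\e}$. In both cases the bound is strictly improved for small $\e$, so $\tau=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
(i) Choose $s/\vartheta<h'<h<\hot$, and an $h$-trap $g$ vanishing on the support of a non-optimal $P\in\Pi$. Apply Lemma~\ref{lem:tilt} with $\chi=g-c$ to obtain an $h'$-trap $g'=g_\kappa\wedge h'$. A coupling $P'$ supported in $\{g'=0\}$ is optimal for the cost $(1+\kappa)g-\kappa c$. Comparing it with $P$ gives $\int c\,dP'\ge\int c\,dP$, so $P'\notin\Opt$.

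Start from $P_0^\e=\pi_\e^{g'}$. By Proposition~\ref{prop:life} and \eqref{eq:LD}, every limit point of $P_{t_\e}$, with $\e\to0$ and $t_\e\le e^{s/\e}$, is such a coupling $P'$. Compactness gives the claim.

(ii) Choose $s/\vartheta<h<h_*$ and an $h$-trap $g$ with $\{g=0\}\ne\Gamma$. Start from $\pi_\e^g$. Proposition~\ref{prop:life} and \eqref{eq:separate} give $\|p_t-\pi_\e\|_{L^1}\ge e^{-o(1)/\e}$, uniformly for $t\le e^{s/\e}$. Pinsker's inequality completes the proof.
\end{proof}

\section*{AI statement}
This paper, including its proofs, was written by an AI system.

\end{document}
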